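# Flexibility of almost homogeneous affine varieties beyond the spherical case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Affine horospherical varieties, and more generally affine spherical varieties, are known to be flexible when the smooth locus has only constant units. We prove the same conclusion for almost homogeneous varieties of unbounded complexity, with no assumption on singularities or on the boundary. For example, for $n\ge 32$, every affine $\mathrm{SL}_n$-variety with an open orbit whose stabilizer is connected and solvable is flexible. We also show that $X\times\mathbb A^{11}$ is flexible for every affine variety $X$ that contains an affine space as an open subset.

## 1. Introduction

The ground field $K$ is algebraically closed of characteristic zero. Varieties are irreducible but need not be normal. Let $\mathrm{SAut}(X)$ be the group generated by all $\mathbb G_a$-actions on an affine variety $X$. We call $X$ *flexible* if $\mathrm{SAut}(X)$ is transitive on $X^{\rm reg}$. In dimension at least two, the action is then $m$-transitive for every $m$ [AFKKZ, Theorem 0.1]. A necessary condition for flexibility is
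$$\mathcal O(X^{\rm reg})^\times=K^\times. \tag{U}$$

### Previous results

Suppose that a connected reductive group acts on $X$ with an open orbit and that (U) holds. Flexibility was known in the following cases.

* $X$ is normal and horospherical, or $X$ is smooth (Gaifullin–Shafarevich [GS]).
* $X$ is a normal $\mathrm{SL}_2$-threefold [AFKKZ].
* $X$ is horospherical and not necessarily normal (Gaifullin–Kikteva [GK]).
* $X$ is spherical (Shafarevich [Sh]; the non-normal case uses Avdeev–Zhgoon [AZ]).

The last result is the strongest I know of, and it settles complexity zero. Recall that the complexity $c(X)$ is the codimension of a general orbit of a Borel subgroup. The problem for general almost homogeneous varieties was posed in [AFKKZ2] and is restated as Problem 1 in [Sh].

### New results

For a simple root $\alpha$ and $j\ge1$, let $n(\alpha,j)$ be the number of non-simple roots in which $\alpha$ has coefficient $j$. Put
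$$b(G)=\min_\alpha\max_j n(\alpha,j).$$
The rank $\operatorname{rk}$ of a group is the dimension of a maximal torus.

**Theorem 1.** *Let a connected reductive group $G$ act on an affine variety $X$ with open orbit $G/H$. Assume one of the following.*

* *(a) $H$ is connected and solvable, and $b(G)\ge \operatorname{rk}G-\operatorname{rk}H+11$.*
* *(b) $H$ is connected and solvable, $G$ is semisimple and simply connected, and $b(G)\ge\operatorname{rk}H+19$.*
* *(c) Every $G$-orbit in $X^{\rm reg}$ has complexity $c(X)$.*

*Then $G$ and $\mathrm{SAut}(X)$ generate a group that is transitive on $X^{\rm reg}$. Moreover, $X$ is flexible if and only if (U) holds.*

Case (c) contains the spherical theorem, and hence the main theorem of [GS]. It is a small extension of the method of [Sh, AZ]. The main new results are (a) and (b), which need a different method.

**Corollary 2.** *Every affine $G$-variety with open orbit $G/H$ is flexible in each of the following cases.*

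1. *$G$ is simply connected and semisimple, all its simple factors have rank at least $20$, and $H$ is unipotent (for example, trivial).*
2. *$H$ is connected and solvable, and $G$ is $\mathrm{SL}_n$ with $n\ge32$, or is simple of type $B_l$, $C_l$ or $D_l$ with $l\ge14$, or is of type $E_7$ or $E_8$.*

*Proof.* A semisimple group acts through $\mathrm{SAut}(X)$, so it suffices to check (a) or (b).

In type $A_l$, there are $i(l+1-i)$ roots with coefficient one at $\alpha_i$, so $b=l-1$. In types $B_l,C_l$ (for $i<l$) and $D_l$ (for $i<l-1$), there are at least $2i(l-i)$ such roots. At the remaining nodes, some positive coefficient occurs at least $l(l-1)/2$ times. Thus $b\ge2l-3$ in these types when $l\ge4$. In $E_7$ and $E_8$, the smallest number of roots with coefficient one is $24$ and $30$ respectively, attained at the branch node.

These bounds give all cases except $\mathrm{SL}_n$ in (2). There, if both (a) and (b) fail, adding the two inequalities gives $2(l-1)\le l+28$, so $n\le31$. ∎

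For $H=\{1\}$ the complexity equals the number of positive roots. This is the largest possible value for an almost homogeneous $G$-variety. For groups of any size, we obtain a stable result.

**Theorem 3.** *Let $X$ be an affine variety. Then $X\times\mathbb A^k$ is flexible in each of the following cases.*

1. *$X$ has an open subset isomorphic to an affine space, and $k\ge11$.*
2. *$X$ has an open subset isomorphic to $G/H$, with $G$ simply connected semisimple and $H$ connected solvable, and $k\ge\operatorname{rk}H+19$. The action need not extend to $X$.*
3. *A connected linear algebraic group $G$ acts on $X$ with open orbit $G/H$, the group $H$ is connected and solvable, (U) holds, and $k\ge\operatorname{rk}G-\operatorname{rk}H+11$.*

In (3) one cannot take $k=0$, by [GS, Example 2]. The constants are not optimized. I do not settle the problem of [AFKKZ2] for small groups or for arbitrary stabilizers.

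### Method and credits

The local structure theorem supplies affine-space directions near a smooth boundary point. We use a bounded number of these directions to identify a neighbourhood of the point with an iterated bundle over an affine space, up to codimension two. General lines in that affine space then lift to $\mathbb G_a$-orbits.

The proof borrows several ideas:

* Danielewski's fibre product trick and Jouanolou's device (compare [Du]);
* the exchange of one coordinate at a time, as in [Ka, MP];
* Gabber's presentation lemma [CTHK];
* a construction of coordinates due to Russell [Ru].

The versions we need are proved below. A birational relative of Theorem 3 is Banecki's theorem that $X\times\mathbb C^2$ is uniformly rational for every smooth rational $X$ [Ba].

## 2. Towers, cylinders and charts

A *space* is a smooth irreducible $K$-scheme of finite type, not necessarily separated. We write $V\cup_MS$ for the gluing of $V$ and $S$ along a common open subset $M$, and $V_f$ for $\{f\ne0\}$. An open subset is *big* if its complement has codimension at least two. We often use that the complement of a nonempty affine open subset of a smooth separated variety has pure codimension one.

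An *affine bundle* is a Zariski locally trivial bundle of affine spaces with affine-linear transition maps. If $E$ is an affine bundle of rank $j$, then $E=\{\mu=1\}$ for a linear form $\mu$ on a vector bundle of rank $j+1$. Thus $E\times\mathbb G_m=\{\mu\neq0\}$ is open in that vector bundle.

A *tower* is a composite of affine bundles, $\mathbb G_m$-torsors and inclusions of big open subsets. Towers are preserved by restriction to open subsets of the base and by pullback to bundles. A tower over an affine space is quasi-affine and has trivial Picard group.

A *cylinder* is an open subset of the form $\mathbb A^1_t\times C$ with $C$ affine. Its *lines* are the sets $\mathbb A^1\times\{c\}$. A polynomial in $K[C][t]$ is *monic* if its leading coefficient is a unit. A rational function is monic if it is a quotient of monic polynomials.

If a principal open subset $X_h$ of an affine variety $X$ is a cylinder, its lines are orbits of a $\mathbb G_a$-action on $X$. Indeed, the unit $h$ does not depend on $t$, so $h^r\partial_t$ is a locally nilpotent derivation of $K[X]$ for large $r$.

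**Lemma 2.1.** *Let $F\to\mathbb A^N$ be a tower with $N\ge1$, and let $F(o)$ be its fibre over a point $o$. Let $\Delta\subset F$ be closed of codimension at least two, with $F(o)\not\subset\Delta$. Let $q_1,\dots,q_m\in K(F)^\times$. Then $F\setminus\Delta$ contains a cylinder that meets $F(o)$ and on which all the $q_i$ are monic.*

*Proof.* We use induction on $\dim F$. An open inclusion at the top of the tower can be absorbed into $\Delta$.

Suppose $F=\mathbb A^N$. Choose a general direction for $t$. Then the line through $o$ misses $\Delta$, the $q_i$ are monic, and some monic polynomial vanishes on $\Delta$. So $\Delta$ is finite over $\mathbb A^{N-1}$, and its image is closed. Take for $C$ an affine neighbourhood of the image of $o$ that misses the image of $\Delta$.

Otherwise we may assume that the top step $F\to F'$ has relative dimension one. Indeed, a vector bundle has a line subbundle on a big open set containing any prescribed point: saturate a rational section that is regular and nonzero there. Since $\operatorname{Pic}F'=0$, the top step is either a $\mathbb G_a$-torsor or $F'\times\mathbb G_m\to F'$.

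Choose $0\ne s\in\mathcal O(F')$ such that, over $F'_s$, the bundle has a fibre coordinate $\theta$ and $\Delta$ is empty. Write each $q_i$ as a quotient of polynomials $\sum c_j\theta^j$ with $c_j\in\mathcal O(F')$. Let $\Delta'\subset F'$ be the set of points whose whole fibre lies in $\Delta$. It is closed, has codimension at least two, and does not contain $F'(o)$.

By induction there is a cylinder $\mathbb A^1\times C\subset F'\setminus\Delta'$ on which $s$ and all nonzero $c_j$ are monic, with a line $\ell=\mathbb A^1\times\{c\}$ meeting $F'(o)$. Over this cylinder $F$ is trivial. Write it as $\mathbb A^1\times C'$, where $C'=C\times\mathbb A^1$ or $C\times\mathbb G_m$, with last coordinate $\xi$.

In the $\mathbb G_m$ case take $\xi=\theta$. In the other case
$$\theta=u(\xi+v),\qquad u\in K[C][t,1/s]^\times,\quad v\in K[C][t,1/s].$$
The unit $u$ is monic. By division with remainder, we can shift $\xi$ so that $\deg_tv<0$.

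In both cases, the leading coefficient in $t$ of $\sum c_j\theta^j$ is a nonempty sum of distinct powers of $\xi$, with coefficients in $K[C]^\times$. It is therefore nonzero at $(c,\xi_0)$ for general $\xi_0$.

The part of $\Delta$ over the cylinder lies in $\{s=0\}$, so it is finite over $C'$. It has only finitely many points over $\ell$, because $\ell$ misses $\Delta'$. Hence a small affine neighbourhood of a general $(c,\xi_0)$ in $C'$ gives the required cylinder. ∎

Fix an affine variety $X$. Let $X_Z\subset X$ be open and let $q:X_Z\to Z$ be an affine bundle over a space. Call $q$ *admissible* if $Z$ is covered by affine sets $Z_f$, with $f\in\mathcal O(Z)\cap K[X]$, such that $q^{-1}(Z_f)=X_f$. Then $Z$ is quasi-affine. Admissibility is preserved by restriction to open subsets of $Z$: use the functions $f^rg$ with $g\in K[Z_f]$ and $r$ large.

Let $\Sigma$ be a set of closed points of a space $W$. A *chart of rank $k$* for $(W,\Sigma)$ is a diagram
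$$X\supset X_Z\longrightarrow Z\longrightarrow W,$$
in which the first arrow is admissible of rank $k$ and the second is a tower whose image meets $\Sigma$. Its *marked set* is the preimage of $\Sigma$ in $X_Z$.

**Proposition 2.2.** *Suppose $X$ has a chart of rank at least $2$ for $(\mathbb A^N,o)$, where $N\ge1$. Let $0\ne g\in K[X]$. Then some principal open set $X_h\subset X_Z$ is a cylinder with a line that meets both the marked set and $X_g$.*

*Proof.* Fix $z\in Z$ over $o$. Cover $Z$ by finitely many sets $Z_f$ as above, over which the bundle has fibre coordinates $u_i$. For large $r$, the functions $f^ru_i$ lie in $K[X]$, vanish outside $X_Z$, and are affine on the fibres. Their linear parts span at every point of $Z$.

The rank is at least two. So a general linear combination $\lambda$ of these functions has nonzero linear part on a big open set $Z_1$ containing $z$. The set $F=X_\lambda\cap q^{-1}(Z_1)$ is an affine bundle over $Z_1\times\mathbb G_m$. It is therefore a tower over $\mathbb A^N$ with nonempty fibre over $o$.

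Since $F$ is big in the smooth affine variety $X_\lambda$, we have $\operatorname{Pic}X_\lambda=0$. Every affine open subset of $X_\lambda$ is thus principal. Apply Lemma 2.1 to $F$ and the function $g$. ∎

We write
$$(W,\Sigma)\overset{c}{\rightsquigarrow}(W',\Sigma')$$
if every chart of rank $k>c$ for $(W,\Sigma)$ yields a chart of rank at least $k-c$ for $(W',\Sigma')$ whose marked set is contained in the old one. We call $c$ the *cost*. Costs add under composition.

**Lemma 2.3.** *Let $E\to W$ be a vector bundle of rank $c\ge 0$, or an affine bundle of rank $c-1$. Let $E^\circ\subset E$ be open and let $\phi:E^\circ\to W'$ be a tower. If $\phi^{-1}(\Sigma')$ maps onto $\Sigma$, then $(W,\Sigma)\overset c\rightsquigarrow(W',\Sigma')$.*

*Proof.* Replacing $E^\circ$ by $E^\circ\times\mathbb G_m$ reduces the affine case to the vector case. Take a chart of rank $k>c$ and a point $z\in Z$ over $\Sigma$.

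The fibrewise affine maps $X_Z\to E\times_WZ$ form a vector bundle on $Z$. It is globally generated because $Z$ is quasi-affine. Non-surjective $c\times k$ matrices have codimension at least two. So a general section is fibrewise surjective over a big open set $Z_1$ containing $z$.

The resulting map $q^{-1}(Z_1)\to E\times_WZ_1$ is an affine bundle of rank $k-c$. It is admissible, by means of the functions $f$ that work for $Z_1$. The map $E\times_WZ_1\to E$ is a tower whose image contains the whole fibre of $E$ over the image of $z$. Restrict to $E^\circ$ and compose with $\phi$. ∎

## 3. Two moves

The first move doubles a divisor that is linear in an auxiliary variable.

**Lemma 3.1.** *Let $W^\circ$ and $S$ be open in a space $W$, and let $w\in S$. Let $g_1,g_2\in\mathcal O(W^\circ)$ be nonzero. Put*
$$\gamma=g_1+g_2y,\qquad V=(W^\circ\setminus\{g_1=g_2=0\})\times\mathbb A^1_y,\qquad M=((S\cap W^\circ)\times\mathbb A^1_y)_\gamma .$$
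*Then $(W,w)\overset3\rightsquigarrow\bigl(V\cup_M(S\times\mathbb A^1),(w,0)\bigr)$.*

*Proof.* Let
$$D=(W\times\mathbb G_m)\cup(W^\circ_{g_2}\times\mathbb A^1)\subset W\times\mathbb A^1_\tau .$$
Lemma 2.3 gives $(W,w)\overset1\rightsquigarrow(D,\{w\}\times\mathbb G_m)$.

Define an affine line bundle $E\to D$ with fibre coordinate $y$ over the first set and $\sigma$ over the second, glued by
$$g_1+g_2y=\sigma\tau .$$
Over $W^\circ$, the space $E$ is given by this equation and the condition $(\tau,g_2)\ne(0,0)$. Its open subset $\{\sigma\neq0\}$ is therefore $V\times\mathbb G_m$, with last coordinate $\sigma$.

The space $E$ also contains $S\times\mathbb A^1_y\times\mathbb G_m$, with last coordinate $\tau$. These two open subsets meet exactly in $M\times\mathbb G_m$, where $\sigma=\gamma\tau^{-1}$. Their union is thus a $\mathbb G_m$-torsor over $V\cup_M(S\times\mathbb A^1)$. Its fibre over $(w,0)$ maps onto $\{w\}\times\mathbb G_m$. Apply Lemma 2.3 at cost $2$. ∎

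The second move compares thin tubes around a boundary divisor.

**Lemma 3.2.** *Let $\pi:S_1\to S_2$ be an étale map of smooth affine varieties. Let $0\neq p\in K[S_2]$ be such that $\pi$ induces an isomorphism $K[S_2]/(p)\cong K[S_1]/(p)$. Put $M_i=(S_i)_p$ and let $w\in S_1\setminus M_1$. Suppose we are given:*

* *smooth separated varieties $V_i$ containing $M_i$ as open subsets;*
* *affine bundles $A_i\to V_i$ of rank $j$, trivial over $M_i$;*
* *an isomorphism $\Phi$ of $A_1$ onto a big open subset of $A_2$;*
* *a section $\iota$ of $A_1$ over $M_1$ such that $\Phi\circ\iota$ lies over $\pi$.*

*Then $(V_1\cup_{M_1}S_1,w)\overset{j+1}\rightsquigarrow(V_2\cup_{M_2}S_2,\pi(w))$.*

*Proof.* Write $R_i=K[S_i]$, so that $R_2\subset R_1$. By étaleness, $R_2/(p^r)=R_1/(p^r)$ for all $r$. Choose fibre coordinates $\epsilon$ on $A_1|_{M_1}$ that vanish on $\iota$, and fibre coordinates $u$ on $A_2|_{M_2}$.

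For $h\in R_2[1/p][u]$, the function $\Phi^*h$ is regular along $\epsilon=0$. So it is a quotient of elements of $R_1[1/p][\epsilon]$, with denominator of constant term $1$. Expand it as
$$\Phi^*h=h_0+L(h)\epsilon+\cdots .$$
For $h\in R_2[1/p]$ we have $h_0=h$. On this ring $L$ is a row of derivations, and by étaleness it extends to a row $D$ of derivations of $R_1[1/p]$.

Put $\vartheta=u_0$ and $J=L(u)-D(\vartheta)$. The matrix $J$ describes the map induced by $\Phi$ on the normal bundle of $\iota$. Hence $J\in\mathrm{GL}_j(R_1[1/p])$.

Fix $e_0\ge0$ with $\vartheta\in p^{-e_0}R_1^j$. For a large integer $r$, choose $\tilde\vartheta\in p^{-e_0}R_2^j$ congruent to $\vartheta$ modulo $p^{2r}$. Extend $A_i$ to an affine bundle $E_i$ over $V_i\cup_{M_i}S_i$ by attaching $S_1\times\mathbb A^j_\eta$ and $S_2\times\mathbb A^j_\xi$ through
$$\epsilon=p^rJ^{-1}\eta,\qquad u=\tilde\vartheta+p^r\xi .$$

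Work in the local ring of any point of $\{p=0\}\subset S_1\times\mathbb A^j$, and write $O(p^m)$ for a multiple of $p^m$. We claim that there is an $e$, independent of large $r$, such that
$$L(h)\epsilon=O(p^{r-e}),\qquad \Phi^*h=h_0+L(h)\epsilon+O(p^{2r-2e}) \tag{1}$$
for the components of $u$ and for all $h\in p^{-e_0}R_2$.

For any single $h$, (1) follows from the form of $\Phi^*h$ above. So one $e$ works for a finite set of generators of $R_2$. Within $R_2$, (1) is preserved by sums and products, with the same $e$. Multiplication by the fixed element $p^{-e_0}$ only enlarges $e$ by a constant. This proves the claim.

For large $r$, (1) gives
$$\Phi^*h=h+O(p^2)\quad(h\in R_2),\qquad \Phi^*(u-\tilde\vartheta)=J\epsilon+O(p^{r+1})=p^r\eta+O(p^{r+1}).$$
In particular $\Phi^*p=p(1+O(p))$, and hence $\Phi^*\xi=\eta+O(p)$.

Thus $\Phi$ extends to a morphism $E_1\to E_2$ that maps $E_1\setminus A_1$ bijectively onto $E_2\setminus A_2$, by $(x,\eta)\mapsto(\pi(x),\eta)$. This extension is injective and birational, so it is an open immersion by Zariski's main theorem. Its image is big.

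Therefore $E_1\to V_2\cup_{M_2}S_2$ is a tower. Its fibre over $\pi(w)$ is $\{w\}\times\mathbb A^j$. Apply Lemma 2.3. ∎

## 4. Reaching an affine space at bounded cost

The cost in the next proposition does not depend on the dimension.

**Proposition 4.1.** *Let $W$ be a space with an open subset $W^\circ$ isomorphic to a big open subset of $\mathbb A^n$, where $n\ge1$. Suppose $w\in W$ has an affine neighbourhood $S$ with $S\cap W^\circ$ affine. Then $(W,w)\overset9\rightsquigarrow(\mathbb A^N,o)$ for some $N\ge 1$ and some point $o$.*

*Proof.* If $w\in W^\circ$, the cost is zero. So assume $w\notin W^\circ$. Shrink $S$ so that $S\cap W^\circ=S_\rho$. This is an affine open subset of $\mathbb A^n$, so
$$R:=K[S_\rho]=K[x_1,\dots,x_n,1/s].$$
By Noether normalization, choose a finite map $a:S\to\mathbb A^n$ that is étale at $w$. Both
$$\mathbf x=(x,1/s)\quad\text{and}\quad\mathbf a=(a,1/\rho)$$
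are finite maps $S_\rho\to\mathbb A^{n+1}$.

*Step 1: finite intermediate projections.* Apply general linear changes to $\mathbf x$ and $\mathbf a$, obtaining $\mathbf x'$ and $\mathbf a'$. We claim that each map
$$F_j=(a'_1,\dots,a'_{j-1},x'_{j+1},\dots,x'_{n+1}):S_\rho\to\mathbb A^n,\qquad 1\le j\le n+1,$$
is finite.

Embed $S_\rho$ in $\mathbb P^{n+1}\times\mathbb P^{n+1}$ by $(\mathbf x,\mathbf a)$. Its boundary has dimension at most $n-1$. Since both maps are proper, the boundary lies in the product of the two hyperplanes at infinity. The $n$ general linear forms defining $F_j$ have no common zero on it. So $F_j$ is proper, and hence finite.

*Step 2: a common conductor.* Choose $\theta_1\in R$ that generates $\operatorname{Frac}R$ over each field $K(F_j)$. Then $K[F_j,\theta_1]$ and $R$ agree at all but finitely many height one primes $\mathfrak p$ of $K[F_j]$.

Since $R$ is regular, at each remaining prime $R\otimes\kappa(\mathfrak p)$ is a product of algebras $\kappa_i[z]/(z^{e_i})$, with $\kappa_i/\kappa(\mathfrak p)$ finite. In characteristic zero such an algebra has a single generator, which can be scaled to come from $R$. Being a generator is an open condition on any finite-dimensional subspace of $R$. So one element $\theta_2\in R$ works for all these $j$ and $\mathfrak p$.

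By Nakayama's lemma, the conductor of $K[F_j,\theta_1,\theta_2]\subset R$ vanishes only in codimension at least two. The intersection of these conductors therefore contains coprime nonzero polynomials $g_1,g_2\in K[x]$. Put
$$\gamma=g_1+g_2y,\qquad M=(S_\rho\times\mathbb A^1)_\gamma .$$
Every $h\in R$ satisfies $h=(g_1h+g_2hy)/\gamma$. Hence
$$K[M]=K[F_j,\theta_1,\theta_2,y,1/\gamma]\quad\text{for every }j. \tag{2}$$

*Step 3: a presentation of the boundary.* Let $\Gamma=(S\times\mathbb A^1)\setminus M$, a reduced divisor containing $w'=(w,0)$. Let $\psi:S\times\mathbb A^1\to\mathbb A^n$ be a general linear projection of $(a,y)$. It is finite on $\Gamma$ and smooth at $w'$.

Choose $v\in K[S][y]$ such that:

* $v(w')=0$, and $dv$ is independent of $d\psi$ at $w'$;
* $v\neq0$ at the other points of the finite set $\Gamma\cap\psi^{-1}(\psi(w'))$.

Put $\pi=(\psi,v)$ and $o=\pi(w')$. The map $\pi$ is étale at $w'$. Its restriction to $\Gamma$ is finite, and the fibre of this restriction over $o$ is the reduced point $w'$. By Nakayama's lemma, $\pi|_\Gamma$ is a closed immersion over a neighbourhood of $o$.

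Let $p$ be the reduced equation of the union of the components of $\pi(\Gamma)$ through $o$. Then $\mathcal O_{\mathbb A^{n+1},o}/(p)\cong\mathcal O_{\Gamma,w'}$. Since $\pi$ identifies the completed local rings, $p$ generates the ideal of $\Gamma$ at $w'$.

Shrinking, we obtain affine neighbourhoods $S_1$ of $w'$ and $S_2$ of $o$ such that
$$\pi:S_1\to S_2\text{ is étale},\qquad (S_1)_p=S_1\cap M,\qquad K[S_2]/(p)\cong K[S_1]/(p).$$

*Step 4: an automorphism.* Consider the map
$$\iota=(x,y;\ 1/s,\theta_1,\theta_2,1/\gamma,0):M\to\mathbb A^{n+1}\times\mathbb A^5 .$$
A linear change of the target replaces $\mathbf x$ by $\mathbf x'$. By (2), the function $a'_j-x'_j$ is a polynomial in $F_j,\theta_1,\theta_2,y,1/\gamma$. So elementary automorphisms of the target replace $x'_j$ by $a'_j$, successively for $j=1,\dots,n+1$.

The first $n+5$ coordinates still generate $K[M]$. Another elementary automorphism therefore replaces the last coordinate $0$ by $v$. Finally, the components of $\psi$ are independent linear combinations of $\mathbf a'$ and $y$. After one more linear change, we obtain $\Phi\in\operatorname{Aut}(\mathbb A^{n+6})$ such that the first $n+1$ coordinates of $\Phi\circ\iota$ are $\pi$.

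*Step 5: the moves.* Let $V$ be as in Lemma 3.1. It is big in $\mathbb A^{n+1}$, because $g_1$ and $g_2$ are coprime. Put $M_i=(S_i)_p$. Lemma 3.1, followed by restriction to an open subset, gives
$$(W,w)\overset3\rightsquigarrow(V\cup_{M_1}S_1,w').$$
Lemma 3.2, with $A_1=V\times\mathbb A^5$ and $A_2=\mathbb A^{n+1}\times\mathbb A^5$, gives
$$(V\cup_{M_1}S_1,w')\overset6\rightsquigarrow(\mathbb A^{n+1}\cup_{M_2}S_2,o),\qquad o\in S_2 .$$
The last space contains the open neighbourhood $\mathbb A^{n+1}_p\cup_{M_2}S_2$ of $o$. This is a big open subset of $\mathbb A^{n+1}$, since every component of $\{p=0\}$ meets $S_2$. Passing to $(\mathbb A^{n+1},o)$ costs nothing. ∎

**Proposition 4.2.** *Let $T_0=\mathbb G_m^d$ act on a space $W$ of positive dimension. Suppose $W$ has an open subset $W^\circ=T_0\times\mathbb A^m$ on which $T_0$ acts by multiplication on the first factor. Suppose $w$ has an affine neighbourhood $S$ with $S\cap W^\circ$ affine. Then $(W,T_0w)\overset{d+9}\rightsquigarrow(\mathbb A^N,o)$.*

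*Proof.* Put $W'=W\cup_{W^\circ}(\mathbb A^d\times\mathbb A^m)$. The formula $(z,\tau)\mapsto\tau z$ defines a $T_0$-torsor
$$(W\times T_0)\cup(W^\circ\times\mathbb A^d)\longrightarrow W',$$
for the action $g(z,\tau)=(gz,g^{-1}\tau)$. Its source is open in $W\times\mathbb A^d$, and its fibre over $w$ maps onto $T_0w$. So $(W,T_0w)\overset d\rightsquigarrow(W',w)$ by Lemma 2.3. Now apply Proposition 4.1. ∎

**Proposition 4.3.** *Let $W^\circ$ be an open subset of a space $W$ of positive dimension. Suppose $W^\circ$ is obtained from a big open subset of an affine space by a finite sequence of affine line bundles. Suppose $w$ has an affine neighbourhood $S$ such that the inclusion $S\cap W^\circ\to W^\circ$ is an affine morphism. Then $(W,w)\overset{17}\rightsquigarrow(\mathbb A^N,o)$.*

*Proof.* We may assume $w\notin W^\circ$.

*Step 1: reduction to one line bundle.* Let $F_2\to F_1\to F_0$ be affine line bundles, with $F_0$ big in an affine space. We show that, after passing to a big open subset of $F_0$, the space $F_2$ is an affine line bundle over $F_0\times\mathbb A^1$.

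Choose $y_2\in\mathcal O(F_2)$ and $0\ne c\in\mathcal O(F_0)$ such that $y_2$ is a fibre coordinate for $F_2\to F_1$ where $c\neq0$. Choose $y_1\in\mathcal O(F_1)$ that is a fibre coordinate for $F_1\to F_0$ over the generic points of $\{c=0\}$. Put $\lambda=y_1+cy_2$.

Where $c\ne0$ we have $F_2=F_1\times\mathbb A^1_\lambda$, so the assertion holds there. Let $(R,\varpi)$ be the local ring of a component of $\{c=0\}$. Over $R$, the ring of $F_2$ is $R[y_1,z]$, and for a suitable choice of $z$,
$$\lambda=y_1+\varpi P(y_1)+\varpi^kz,\qquad k\ge1 .$$
Modulo $\varpi^k$, the polynomial $y_1+\varpi P(y_1)$ has an inverse $Q$ under composition. Then $z'=(y_1-Q(\lambda))/\varpi^k$ lies in $R[y_1,z]$. Solving for $y_1$ and then for $z$ shows that $R[y_1,z]=R[\lambda,z']$. This proves the assertion.

By induction, and after shrinking $W^\circ$, we may assume that either $W^\circ=C$ or $W^\circ\to C$ is a single affine line bundle, where $C$ is big in an affine space $\mathbb A^m$.

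In the second case, write $W^\circ=\{\mu=1\}\subset\mathcal V$, with $\mathcal V$ a vector bundle of rank two on $C$. Three general sections generate $\mathcal V$ outside codimension two. Shrinking $C$ again, we get an affine line bundle
$$C\times\mathbb A^3\to\mathcal V. \tag{3}$$

*Step 2: making the overlap affine (cost 3).* Shrink $S$ so that the divisorial part of $S\setminus W^\circ$ has an equation $\rho$. Functions on $W^\circ$ extend to $S_\rho$ by normality.

Choose coprime nonzero $g_1,g_2\in K[\mathbb A^m]$ that vanish outside $C$. Each $W^\circ_{g_i}$ is affine, and hence so is $S\cap W^\circ_{g_i}$. The latter set is big in $S_{\rho g_i}$, so it equals $S_{\rho g_i}$. Consequently the set $M$ of Lemma 3.1 is the affine variety $(S_\rho\times\mathbb A^1)_\gamma$.

Apply Lemma 3.1. Replace $C$ by $(C\setminus\{g_1=g_2=0\})\times\mathbb A^1$, pull back the bundles, and rename. We are in the same situation as before, and may now also assume $S\cap W^\circ=S_\rho$. If $W^\circ=C$, Proposition 4.1 finishes the proof.

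*Step 3: passing to $\mathcal V$ (cost 3).* At cost one, pass to $(W^\circ\times\mathbb A^1)\cup(S\times\mathbb G_m)$, with marked point $(w,1)$. The variety $W^\circ\times_C\mathcal V$ is an affine line bundle in two ways:
$$(z,u)\mapsto(z,\mu(u))\in W^\circ\times\mathbb A^1,\qquad (z,u)\mapsto u\in\mathcal V .$$
Define $\iota:S_\rho\times\mathbb G_m\to W^\circ\times_C\mathcal V$ by $(z,\tau)\mapsto(z,\tau z)$. Its composites with both projections are open immersions. Both bundles are trivial over $S_\rho\times\mathbb G_m$, since this variety is affine with trivial Picard group.

Apply Lemma 3.2 with $S_1=S_2=S\times\mathbb G_m$ and $\pi=\mathrm{id}$. At cost two, it leads to $\mathcal V\cup_{S_\rho\times\mathbb G_m}(S\times\mathbb G_m)$.

*Step 4: conclusion (cost $2+9$).* The bundle (3) is also trivial over $S_\rho\times\mathbb G_m$, so it extends over $S\times\mathbb G_m$. Passing to its total space costs two. That space is the union of $C\times\mathbb A^3$ and an affine neighbourhood of the marked point, with affine overlap. Proposition 4.1 applies.

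The total cost is $3+3+2+9=17$. ∎

## 5. Proofs of the theorems

We use the following known results.

**Orbits.** The orbits of a group generated by connected algebraic subgroups of $\operatorname{Aut}(X)$ are locally closed [AFKKZ, Proposition 1.3]. In particular, there is at most one dense orbit.

**Units** ([Sh, Section 4], where the proof is credited to Timashev). If a connected linear algebraic group and $\mathrm{SAut}(X)$ generate a group transitive on $X^{\rm reg}$, and (U) holds, then $X$ is flexible.

**Local structure** ([BLV]; see [AZ, Section 3] for non-normal $X$). Let $G$ be connected reductive, with Borel subgroup $B=TU$, and let $X$ be an affine $G$-variety. Let $0\neq f\in K[X]$ be a $B$-eigenfunction, and let $P=P_u\rtimes L$ be the stabilizer of $Kf$, with $L\supset T$. Then $X_f\cong P_u\times Q$ for a closed $L$-stable subvariety $Q\subset X_f$. The roots of $L$ are those orthogonal to the weight of $f$.

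We also use Luna's slice theorem [Lu].

### 5.1. Two open subsets of $G/H$

Let $H$ be connected and solvable.

**(A)** Let $G$ be a connected linear group with unipotent radical $R_u$. Choose a maximal torus $T$ and opposite maximal unipotent subgroups $U,U^-$ in a Levi subgroup. After conjugation,
$$H=H_u\rtimes T_H,\qquad H_u\subset U^-R_u,\qquad T=T_0\times T_H .$$
Multiplication identifies
$$\Omega_A=T_0\times U\times(U^-R_u/H_u)$$
with an open subset of $G/H$. So $\Omega_A$ has the form $T_0\times\mathbb A^m$ required in Proposition 4.2, with $d=\operatorname{rk}G-\operatorname{rk}H$. The same holds for its quotient by any closed subgroup of $U$ normalized by $T$.

**(B)** Let $G$ be simply connected and semisimple of rank $l$, with $H$ positioned as in (A). Let $P_i^-\supset TU^-$ be the minimal parabolic subgroups, and put $G^*=\bigcup_iUP_i^-$. We claim that $G^*$ is a torsor under $[U,U]\times U^-$ over a big open subset of $\mathbb A^{2l}$ (compare [Pa]).

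On the big cell, consider the map
$$u\cdot\prod_j\alpha_j^\vee(\tau_j)\cdot u^-\longmapsto (v_j,w_j)_j=\bigl(x_j(u)/\tau_j,\ 1/\tau_j\bigr)_j ,$$
where the $x_j$ are the root coordinates on $U/[U,U]$. We have
$$UP_i^-=R_i\times\mathrm{SL}_2\times\prod_{j\ne i}\alpha_j^\vee(\mathbb G_m)\times R_i^-,$$
where $R_i^-$ and $R_i$ are the unipotent radicals of $P_i^-$ and of its opposite. In this decomposition, $(v_i,w_i)$ is the second column of the $\mathrm{SL}_2$-factor.

The map therefore identifies the quotient of $UP_i^-$ by $[U,U]\times U^-$ with
$$\{(v_i,w_i)\ne0,\ \ w_j\ne0\text{ for }j\ne i\}.$$
The sets $UP_i^-$ meet pairwise in the big cell, and the claim follows.

Put $\Omega_B=G^*/H$, and let $U_1\subset[U,U]$ be a closed subgroup. A subnormal series from $U_1\times H_u$ to $[U,U]\times U^-$ presents $U_1\backslash G^*/H_u$ as an iterated $\mathbb G_a$-torsor over a big open subset of $\mathbb A^{2l}$. It is also a $T_H$-torsor over $W^\circ=U_1\backslash\Omega_B$.

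Now suppose that $W^\circ$ is open in a space $W$, and that $w$ has an affine neighbourhood $S$ with $S\cap W^\circ\to W^\circ$ an affine morphism. Line bundles extend from $W^\circ$ to the smooth space $W$. So the $T_H$-torsor extends to $W$, as an open subset of a vector bundle of rank $\operatorname{rk}H$. Lemma 2.3 and Proposition 4.3 give
$$(W,w)\overset{\operatorname{rk}H+17}\rightsquigarrow(\mathbb A^N,o). \tag{4}$$

### 5.2. Proof of Theorem 3

We may assume $\dim X>0$. Let $x\in W=X^{\rm reg}$. The projection $W\times\mathbb A^k\to W$ is a chart of rank $k$ for the affine variety $X\times\mathbb A^k$.

In the three cases, apply Proposition 4.1, formula (4) and Proposition 4.2 respectively. We obtain a chart of rank at least two for some $(\mathbb A^N,o)$. Its marked set lies in $\{x\}\times\mathbb A^k$ in the first two cases, and in $Gx\times\mathbb A^k$ in the third.

By Proposition 2.2, no nonzero function vanishes on the orbit of $(x,0)$. Here the orbit is taken under $\mathrm{SAut}(X\times\mathbb A^k)$ in the first two cases, and under the group generated by this and $G$ in the third. So every smooth point has a dense orbit, and the smooth locus is a single orbit. In the third case, conclude by the criterion on units. ∎

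### 5.3. Proof of Theorem 1

Put $O=G/H$ and let $x\in X^{\rm reg}$. It suffices to move $x$ into $O$ using $G$ and $\mathrm{SAut}(X)$.

We first make a remark. Let $Y\subset X$ be a closed $G$-stable subvariety. By complete reducibility, $B$-eigenfunctions on $Y$ lift to $X$. For the same reason, any $G$-stable ideal that does not vanish on $Y$ contains a $B$-eigenfunction that does not vanish on $Y$.

Call a $B$-eigenfunction $f$ *general for $Y$* if $f|_Y\neq0$ and every simple root orthogonal to its weight is orthogonal to all highest weights of $K[Y]$. Such functions are obtained by taking products.

If $f$ is general for $Y$, then $[L,L]$ acts trivially on $Q\cap Y$. Indeed, the highest weight vectors of $L$ in $K[Q\cap Y]=K[Y_f]^{P_u}$ have the form $h/f^r$, with $h$ a $B$-eigenfunction on $Y$.

**Cases (a) and (b).** Choose a $B$-eigenfunction $f$ that vanishes on the singular locus but not on $Gx$. Moving $x$ within its orbit, assume $f(x)\ne0$.

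If $P=G$, then $X_f$ is a smooth affine $G$-variety with an open orbit. By Luna's theorem it is a homogeneous vector bundle over its closed orbit. Translations by sections, together with $G$, are transitive on $X_f$. After multiplying their derivations by a power of $f$, these translations extend to $X$. So we may assume that some simple root $\alpha$ is not a root of $L$.

Choose $j$ with $n(\alpha,j)\ge b(G)$. Let $U_1$ be generated by the root subgroups of the non-simple roots with $\alpha$-coefficient at least $j$. Let $U_2$ be generated by those with coefficient greater than $j$. Then
$$U_1\subset P_u\cap[U,U],\qquad U_1/U_2\cong\mathbb G_a^{\,n(\alpha,j)} .$$

Next choose a $B$-eigenfunction $f_0$ that is general for $X$ and vanishes outside $O$. The group $U$ acts freely on $\Omega_A$, so the remark above forces the parabolic subgroup of $f_0$ to be $B$. Put $f_i=s_if_0$, where $s_1,\dots,s_l$ represent the simple reflections, and set
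$$X'=X_f\cup X_{f_0}\cup\dots\cup X_{f_l}.$$
We have $[U,U]\subset s_iUs_i^{-1}$. By the local structure theorem, each of these principal open sets is therefore a trivial $U_1$-torsor over a smooth affine variety.

The set $X'\cap O$ is big in $O$. Indeed, a prime divisor on which $f_0,\dots,f_l$ all vanish is a component of each of their zero sets. It is then stable under $B$ and all $s_iBs_i^{-1}$. These groups generate $G$, so the divisor does not meet $O$.

Choose a finitely generated subalgebra $A\subset K[X]^{U_2}$ that contains $f,f_0,\dots,f_l$ and satisfies $A_g=K[X_g]^{U_2}$ for each $g$ in this list. Put $\bar X=\operatorname{Spec}A$. Then $X'/U_2$ is open in $\bar X$, and its preimage in $X$ is $X'$. Moreover,
$$X'/U_2\longrightarrow X'/U_1$$
is an admissible affine bundle for $\bar X$, of rank at least $b(G)$.

Take $\Omega=\Omega_A$ in case (a) and $\Omega=\Omega_B$ in case (b). Let $W$ be glued from $S=X_f/U_1$ and $W^\circ=U_1\backslash\Omega$ along $W^\circ_f$. Let $w\in S$ be the image of $x$. The inclusion $S\cap W^\circ\to W^\circ$ is an affine morphism, and in case (a) the overlap is itself affine.

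The set $Z=(X'\cap(X_f\cup\Omega))/U_1$ is big in $W$ and contains $w$. So $\bar X$ has a chart of rank at least $b(G)$ for $(W,T_0w)$ in case (a), and for $(W,w)$ in case (b). The preimage in $X$ of its marked set lies in $Bx$.

Apply Proposition 4.2 in case (a) and formula (4) in case (b). By the assumed inequalities, $\bar X$ has a chart of rank at least two for some $(\mathbb A^N,o)$. Proposition 2.2, with $g=f_0$, gives a principal cylinder $\bar X_h\subset X'/U_2$ with a line that meets the marked set and $\bar X_{f_0}$.

The preimage $X_h$ of this cylinder is a $U_2$-torsor over an affine variety, hence trivial. So $X_h$ is a principal cylinder in $X$ with a line that meets both $Bx$ and $X_{f_0}\subset O$. This line is an orbit of a $\mathbb G_a$-action on $X$, as required.

**Case (c).** Put $Y=\overline{Gx}$. Choose $f$ general for $Y$ and vanishing on the singular locus of $X$ and on $Y\setminus Gx$. Let $M\supset[L,L]$ be the kernel of the action of $L$ on $Q_Y=Q\cap Y$. It is reductive, and $L/M$ is a torus.

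For $z\in Q_Y$, write $T_zQ=T_zQ_Y\oplus\mathcal N$ as $M$-modules. By Luna's theorem,
$$c(X)\ \ge\ \dim Q/\!/M-\dim L/M\ =\ \dim \mathcal N/\!/M+\dim Q_Y-\dim L/M\ =\ \dim \mathcal N/\!/M+c(Y).$$
Since $c(Y)=c(X)$, we get $K[\mathcal N]^M=K$.

Luna's theorem at the fixed point $z$ now gives $Q_h\cong(Q/\!/M)_h\times\mathcal N$ for some $M$-invariant $h$ with $h(z)\neq0$. The zero section is $(Q_Y)_h$, by dimension.

The set $P_u\times Q_h$ is principal open in $X$. Translations along $\mathcal N$ move each of its points into $P_u\times(Q_Y)_h\subset Gx$, along lines of principal cylinders. This open set meets $O$, so the proof is complete. ∎

## References

[AFKKZ] I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch, M. Zaidenberg, *Flexible varieties and automorphism groups*, Duke Math. J. 162 (2013), 767–823.

[AFKKZ2] The same authors, *Infinite transitivity on affine varieties*, in: Birational Geometry, Rational Curves, and Arithmetic, Springer, 2013, 1–13.

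[AZ] R. Avdeev, V. Zhgoon, *Connecting orbits in quasiaffine spherical varieties via $B$-root subgroups*, arXiv:2512.09906.

[Ba] J. Banecki, *Uniform rationality of products with the plane*, arXiv:2508.07729.

[BLV] M. Brion, D. Luna, Th. Vust, *Espaces homogènes sphériques*, Invent. Math. 84 (1986).

[CTHK] J.-L. Colliot-Thélène, R. Hoobler, B. Kahn, *The Bloch–Ogus–Gabber theorem*, Fields Inst. Commun. 16 (1997).

[Du] A. Dubouloz, *Flexible bundles over rigid affine surfaces*, Comment. Math. Helv. 90 (2015).

[GK] S. Gaifullin, V. Kikteva, *Flexibility criterion for affine horospherical varieties*, Results Math. 81 (2026), Art. 146.

[GS] S. Gaifullin, A. Shafarevich, *Flexibility of normal affine horospherical varieties*, Proc. Amer. Math. Soc. 147 (2019), 3317–3330; arXiv:1805.05024.

[Ka] S. Kaliman, *Extensions of isomorphisms between affine algebraic subvarieties of $k^n$ to automorphisms of $k^n$*, Proc. Amer. Math. Soc. 113 (1991).

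[Lu] D. Luna, *Slices étales*, Mém. Soc. Math. France 33 (1973).

[MP] M. Mella, E. Polastri, *Equivalent birational embeddings*, Bull. London Math. Soc. 41 (2009).

[Pa] D. Panyushev, *Actions of the derived group of a maximal unipotent subgroup on $G$-varieties*, Int. Math. Res. Not. (2010).

[Ru] P. Russell, *Simple birational extensions of two dimensional affine rational domains*, Compositio Math. 33 (1976).

[Sh] A. Shafarevich, *Flexibility of affine spherical varieties*, arXiv:2512.07031.
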